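\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]

\newcommand{\ba}{\backslash}
\newcommand{\cl}{{\rm cl}}
\newcommand{\fcl}{{\rm fcl}}
\newcommand{\thc}{$3$-connected}
\newcommand{\ifc}{internally $4$-connected}
\newcommand{\sfc}{sequentially $4$-connected}
\newcommand{\ffsc}{$(4,4,S)$-connected}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\tX}{\mathsf{X}}

\begin{document}

\title[A short proof of a theorem of Chun and Oxley]{A Short Proof of a Theorem of Chun and Oxley on Internally $4$-connected Binary Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ and $N$ be \ifc\ binary matroids. One step in the proof of the splitter theorem for such matroids, due to Chun and Oxley, concerns a bowtie in $M$ where a first deletion leaves a \ffsc\ matroid but the next natural deletion does not. They showed that a smaller \ifc\ matroid with an $N$-minor can then be reached by removing at most three elements or by making one of four structured moves. We give a short, self-contained proof of this result under a slightly weaker hypothesis. The main idea is to replace $N$, at the outset, by a spanning \ifc\ restriction of $M$. After that, $4$-element fans are the only obstructions to connectivity, and one induction along a string of bowties describes them.
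\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

By Seymour's Splitter Theorem~\cite{seymour}, one can descend from a \thc\ matroid to a copy of a \thc\ minor in steps of one or two elements without losing $3$-connectivity. For internal $4$-connectivity, the steps cannot be bounded, even in graphs~\cite{jt}. Geelen and Zhou~\cite{gz} kept the steps small by relaxing the connectivity of the intermediate matroids. Chun, Mayhew, and Oxley instead described the large steps that are needed for binary matroids, in a series of nine papers ending with~\cite{cmoIX}. The purpose of this paper is to give a short proof of the main theorem of the sixth of these papers~\cite{coVI}.

Our terminology is that of~\cite{oxley}. A {\it $4$-fan} is a sequence $(g,x,y,z)$ of distinct elements for which $\{g,x,y\}$ is a triangle and $\{x,y,z\}$ is a triad; $g$ is its {\it guts} and $z$ is its {\it coguts}. A \thc\ matroid is {\it \ifc} when each of its $3$-separations has a side with three elements. It is {\it \ffsc} when each has a side that has three elements or is a $4$-fan.

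To state the theorem, we need several structures. Following~\cite{coVI}, we write
\[
T_i=\{a_i,b_i,c_i\}\qquad\text{and}\qquad D_i=\{b_i,c_i,a_{i+1},b_{i+1}\}.
\]
Pairwise disjoint triangles $T_0,T_1,\dots,T_n$ form a {\it string of bowties} if $D_0,\dots,D_{n-1}$ are cocircuits. When $n=1$, we call $(T_0,T_1,D_0)$ a {\it bowtie}. Each of the next three structures is built from a string with $n\ge 2$, and each is {\it trimmed} by deleting $c_0,c_1,\dots,c_n$.

\begin{itemize}
\item In a {\it ring of bowties}, $\{b_n,c_n,a_0,b_0\}$ is also a cocircuit.
\item In an {\it open rotor chain}, $\{c_{i-1},b_i,a_{i+1}\}$ is a triangle for $0<i<n$, while the element $a_0$ and the triangle $T_0$ are omitted.
\item In a {\it ladder structure}, there are distinct elements $d_0,\dots,d_n$ outside the string such that, for $1\le i\le n$, the set $\{c_{i-1},d_{i-1},a_i\}$ is a triangle and $\{d_{i-1},a_i,c_i,d_i\}$ is a cocircuit. For $i=n-1$, the latter may be replaced by $\{d_{n-2},a_{n-1},c_{n-1},a_n,c_n\}$.
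\end{itemize}

An {\it augmented $4$-wheel}~\cite{cmoIV} is a ten-element set $\{b_0,c_0,d_1,d_2\}\cup T_1\cup T_2$ in which $T_1$, $T_2$, $\{c_0,b_1,b_2\}$, and $\{c_1,d_1,a_2\}$ are triangles, and $D_0$, $D_1$, and $\{d_1,a_2,c_2,d_2\}$ are cocircuits. An {\it enhanced quartic ladder} consists of an augmented $4$-wheel and, for some $k\ge0$, elements $u_i,t_i,v_i,w_i$ with $0\le i\le k$. Its elements are distinct, apart from the possibility that $w_k=d_2$. Each $\{u_i,t_i,v_i\}$ is a triangle, each $\{t_i,v_i,u_{i+1},t_{i+1}\}$ with $i<k$ is a cocircuit, and $\{c_0,b_2,c_2,u_0,t_0\}$ is a cocircuit. Finally, put $(v_{-1},w_{-1})=(c_0,b_0)$ and, for $0\le i\le k$, let
\[
P_i=\{v_{i-1},w_{i-1},u_i\}\qquad\text{and}\qquad P_i^*=\{w_{i-1},u_i,v_i,w_i\}.
\]
One of the following is required.
\begin{itemize}
\item[(E1)] Every $P_i$ is a triangle and every $P_i^*$ is a cocircuit.
\item[(E2)] $k\ge1$, and (E1) holds once $P^*_{k-1}$ is replaced by $\{w_{k-2},u_{k-1},v_{k-1},u_k,v_k\}$.
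\item[(E3)] $k\ge2$, both $w_{k-2}$ and $P^*_{k-1}$ are omitted, and (E1) holds once $P_{k-1}$ is replaced by $\{v_{k-2},t_{k-1},t_k\}$, and $P^*_{k-2}$ by $\{w_{k-3},u_{k-2},v_{k-2},t_k,v_k\}$.
\end{itemize}
The {\it enhanced-ladder move} deletes $c_0,c_1,c_2,v_0,\dots,v_k$.

In~\cite{coVI}, these structures are displayed in Figures 1, 3, 4, 6, and 7. We have listed the triangles and cocircuits by which they are identified in the text of that paper; see its Section~2 and Lemmas 6.5 and 7.2. The element $w_{i-1}$ of (E3) is called $s_i$ there when $i\le k-2$. That paper also allows a second kind of ladder structure, which we do not need.

\begin{theorem}
\label{main}
Suppose $M$ and $N$ are \ifc\ binary matroids with at least thirteen and at least seven elements, respectively. Let $(T_0,T_1,D_0)$ be a bowtie of $M$ such that $M\ba c_0$ is \ffsc\ and has an $N$-minor, while $M\ba c_1$ is not \ffsc. Then an \ifc\ matroid with an $N$-minor can be obtained from $M$ by
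\begin{itemize}
\item[(i)] removing one, two, or three elements; or
\item[(ii)] trimming an open rotor chain, a ladder structure, or a ring of bowties; or
\item[(iii)] making an enhanced-ladder move on an enhanced quartic ladder.
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.3]{coVI}, except that Chun and Oxley assume that $M\ba c_0,c_1$ has an $N$-minor. Their proof, the only earlier one known to us, passes through twenty-five lemmas and relies on the analysis of quasi rotors in~\cite{chain}. The proof below uses only standard facts about connectivity and binary matroids. It quotes no result from the series or from~\cite{chain}. It does retain several ideas from those papers, and we identify these in Section~\ref{outline}.

\section{Preliminaries}
\label{prelim}

All matroids considered are binary. Thus a circuit and a cocircuit share an even number of elements, a property we call {\it orthogonality}. In particular, a triangle and a triad that meet form a $4$-fan. In a simple binary matroid, distinct triangles share at most one element. An \ifc\ binary matroid with at least seven elements has no $4$-fan: this is immediate with eight or more elements, and otherwise the matroid is $F_7$ or $F_7^*$.

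Recall that $\lambda(X)=r(X)+r^*(X)-|X|$, and that $X$ is {\it $3$-separating} if $\lambda(X)\le2$. Adjoining to $X$ an element of its closure or coclosure does not increase $\lambda$. Doing so for as long as possible yields the {\it full closure} $\fcl(X)$.

Let $(X,Y)$ be a $3$-separation of a \thc\ binary matroid. If $|Y|=4$, then $Y$ has rank and corank three, so it is a $4$-fan or a {\it quad}, that is, a set that is both a circuit and a cocircuit. We call $(X,Y)$ {\it sequential} if $\fcl(X)$ or $\fcl(Y)$ is the whole ground set; equivalently, if one side has an ordering all of whose initial segments are $3$-separating. If $(X,Y)$ is non-sequential, then $|X|,|Y|\ge4$, and $(\fcl(X),Y-\fcl(X))$ is again a non-sequential $3$-separation (see~\cite{osw}). We may therefore move any given triangle or triad to one side of such a separation.

A \thc\ matroid with no non-sequential $3$-separation is {\it \sfc}. Every \ffsc\ matroid has this property. Since a quad contains no triangle or triad, a \sfc\ binary matroid with no $4$-fan is \ifc.

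\begin{lemma}
\label{guts}
Let $(g,x,y,z)$ be a $4$-fan of a \sfc\ binary matroid $K$. If $g$ is in no triad, then $K\ba g$ is \sfc. Dually, if $z$ is in no triangle, then $K/z$ is \sfc.
\end{lemma}

\begin{proof}
The matroid $K\ba g$ is simple and cosimple, so each side of a $1$- or $2$-separation of it has at least three elements. By moving at most one element, we can put the triad $\{x,y,z\}$ on one side. Adding $g$ to that side gives a $2$-separation of $K$. Hence $K\ba g$ is \thc.

Suppose $K\ba g$ has a non-sequential $3$-separation $(X,Y)$. We may assume that $\{x,y,z\}\subseteq X$. Then $(X\cup g,Y)$ is a $3$-separation of $K$, so one of its sides has an ordering with $3$-separating initial segments. Omitting $g$ from this ordering shows that $(X,Y)$ is sequential; a contradiction.
\end{proof}

\begin{lemma}
\label{split}
Let $e$ be in a triangle $T$ of an \ifc\ binary matroid $M$ with $|E(M)|\ge13$. Then $M\ba e$ is \thc. If $(X,Y)$ is a $3$-separation of $M\ba e$ with $|X|,|Y|\ge4$, then neither side contains $T-e$.
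\end{lemma}

\begin{proof}
As $e$ is in no triad, $M\ba e$ is simple and cosimple. Adding $e$ to the smaller side of a $1$- or $2$-separation of $M\ba e$ would therefore give a $3$-separation of $M$ with at least four elements on each side. So would adding $e$ to a side of $(X,Y)$ containing $T-e$.
\end{proof}

\section{Outline of the proof}
\label{outline}

From now on, $M$ and $N$ satisfy the hypotheses of Theorem~\ref{main}, and we assume that none of its three outcomes occurs.

In Section~\ref{rotorsec}, we show that $M/b_0$ has no $N$-minor. In Section~\ref{restrsec}, we use this to construct, greedily, a spanning \ifc\ restriction $M\ba W$ with an $N$-minor. We make no attempt to control the size or shape of $W$. Its value is that, for {\it every} subset $S$ of $W$, the matroid $M\ba S$ has an $N$-minor and is \ifc\ unless it has a $4$-fan. Moreover, such a fan has its guts in $W$ and its triad outside $W$. This is the main simplification. It replaces the separate arguments about minors and connectivity that are made for each configuration in~\cite{coVI}.

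It remains to find a suitable $S$. In Section~\ref{stringsec}, we take a string of bowties that cannot be continued and delete its elements $c_i$ in {\it reverse} order. At each stage, all $4$-fans have the same guts, namely the next element to be deleted. Ladder structures, open rotor chains, and enhanced quartic ladders all come from this one induction. Section~\ref{ringsec} uses the induction to dispose of rings, and Section~\ref{proofsec} applies it twice to prove the theorem.

The plan of following a string to its end and then turning back is due to Chun and Oxley \cite[Lemmas 8.1 and 10.1]{coVI}, as is the use of a second string \cite[Lemma~7.2]{coVI}. The argument for Lemma~\ref{guts} occurs repeatedly in their paper. Lemma~\ref{rotor} is essentially part of \cite[Lemma~6.3]{chain}, and Lemma~\ref{quick} is a one-sided variant of \cite[Theorem~6.1]{chain}. Lemma~\ref{fixed} adapts \cite[Lemma~2.2]{cmoII} and \cite[Lemma~5.7]{coVI}, while the first two steps in the proof of Lemma~\ref{extend} follow \cite[Lemmas 5.4 and 5.5]{coVI}. The elements of $W$ are analogous to the violating edges of Johnson and Thomas~\cite{jt}.

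\section{The initial quasi rotor}
\label{rotorsec}

The configuration produced by the next lemma is known as a {\it quasi rotor}.

\begin{lemma}
\label{rotor}
The only triangle containing $b_0$ is $T_0$. Moreover, after possibly interchanging $a_1$ and $b_1$, there is a triangle $T_2$ disjoint from $T_0\cup T_1$ such that $D_1$ is a cocircuit and $Q=\{c_0,b_1,a_2\}$ is a triangle.
\end{lemma}

\begin{proof}
Another triangle containing $b_0$ would avoid $c_0$ and contain $a_1$ or $b_1$. Its union with $T_1$ would be a five-element $3$-separating set of $M\ba c_0$, which is \ffsc. This proves the first assertion.

By Lemma~\ref{split}, $M\ba c_1$ is \thc. Hence it has a $3$-separation $(X,Y)$ with $|X|,|Y|\ge4$ in which neither side is a $4$-fan. We may assume that $|X\cap T_0|\ge2$ and, by Lemma~\ref{split} again, that $a_1\in X$ and $b_1\in Y$. We can move $T_0$ into $X$, then move $b_1$ using $D_0$, and finally add $c_1$. Thus $Y-T_0-b_1$ is $3$-separating in $M$, so it has at most three elements.

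If $|Y|=4$, then $Y$ is a quad of $M\ba c_1$. As a circuit meeting $D_0$, it must meet $T_0$. As a cocircuit, it then contains two elements of $T_0$; a contradiction. Hence $|Y|=5$ and $Y\cap T_0=\{e\}$ for some $e$. The four-element set $Y-e$ is $3$-separating in $M\ba c_1$ and meets $D_0$ only in $b_1$, so no circuit within it contains $b_1$. It is therefore a $4$-fan $(c_2,a_2,b_2,b_1)$. Since $M$ has no $4$-fan, $D_1$ is a cocircuit.

In $M\ba c_1$, we have $\lambda(Y)=\lambda(Y-e)=2$ and $e\in\cl(X)$, so $r(Y)=r(Y-e)=3$. As $M$ is binary, $\{e,b_1\}$ forms a triangle with an element of $T_2$. Orthogonality with $D_1$ allows us to take this element to be $a_2$. Orthogonality with $D_0$ and the first assertion give $e=c_0$.
\end{proof}

\begin{lemma}
\label{quick}
At least one of $M\ba c_0/b_0$ and $M\ba a_0$ is \ifc. Consequently, $M/b_0$ has no $N$-minor.
\end{lemma}

\begin{proof}
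We begin with the following.

\begin{sublemma}
\label{onlyD0}
No $4$-cocircuit other than $D_0$ meets both $T_0$ and $T_1\cup T_2$.
\end{sublemma}

Such a cocircuit would lie in $Z=T_0\cup T_1\cup T_2$ and would differ from $D_0$, $D_1$, and $D_0\bigtriangleup D_1$. Hence $r^*(Z)\le6$. The triangle $Q$ shows that $r(Z)\le5$, so $\lambda(Z)\le2$. As $|E(M)-Z|\ge4$, this is impossible, and \ref{onlyD0} holds. By orthogonality with $Q$, it follows that $D_0$ is the only $4$-cocircuit containing $c_0$.

\begin{sublemma}
\label{bothseq}
Both $M\ba c_0/b_0$ and $M\ba a_0$ are \sfc.
\end{sublemma}

For the first matroid, apply Lemma~\ref{guts} to the $4$-fan $(c_1,a_1,b_1,b_0)$ of $M\ba c_0$. The second is \thc\ by Lemma~\ref{split}. Suppose it has a non-sequential $3$-separation $(X,Y)$, chosen so that $X$ is fully closed and contains $Q$. By Lemma~\ref{split}, $b_0\in Y$. Then $D_0$ forces $a_1\in Y$, and $T_1$ forces $c_1\in Y$. Thus $\fcl(Y)$ contains $b_1$ and hence $c_0$. Now $(X-\fcl(Y),\fcl(Y))$ contradicts Lemma~\ref{split}, so \ref{bothseq} holds.

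Suppose that both matroids have $4$-fans, and let $(g,x,y,z)$ be one in $M\ba c_0/b_0$. As $\{x,y,z,c_0\}\ne D_0$, the set $\{x,y,z\}$ is a triad of $M$. Thus neither $x$ nor $y$ is in a triangle of $M$. It follows that $\{b_0,g,x,y\}$ is a circuit and, by orthogonality with $D_0$, that $g\in T_1$.

Now let $T$ and $T^*$ be the triangle and triad of a $4$-fan of $M\ba a_0$. Then $T^*\cup a_0$ is a $4$-cocircuit of $M$ other than $D_0$, so it avoids $T_1\cup c_0$. By orthogonality with $T_0$ and $\{b_0,g,x,y\}$, the set $T^*$ contains $b_0$ and one of $x$ and $y$. The latter element is not in $T$, so $b_0\in T$. As $T\ne T_0$, this contradicts Lemma~\ref{rotor}.

The first assertion now follows from \ref{bothseq}. Since $a_0$ and $c_0$ are parallel in $M/b_0$, an $N$-minor of $M/b_0$ would give one in each of $M\ba c_0/b_0$ and $M\ba a_0$, and outcome (i) would occur.
\end{proof}

\section{An internally $4$-connected restriction}
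\label{restrsec}

Let $K$ have an $N$-minor. An element $e$ is {\it fixed} in $K$ if neither $K\ba e$ nor $K/e$ has an $N$-minor, and a triad is {\it fixed} if all of its elements are. Since $N$ is simple and cosimple, deleting an element of a parallel pair or contracting an element of a series pair preserves the existence of an $N$-minor.

\begin{lemma}
\label{fixed}
Let $K$ be a \sfc\ binary matroid with an $N$-minor and a $4$-fan $(g,x,y,z)$. If $K/z$ has no $N$-minor, then the triad $\{x,y,z\}$ is fixed, and $K\ba g$ is \sfc\ with an $N$-minor.
\end{lemma}

\begin{proof}
Deleting $x$ or $y$ puts $z$ in a series pair, so neither $K\ba x$ nor $K\ba y$ has an $N$-minor. Contracting $g$, $x$, or $y$ puts $x$ or $y$ in a parallel pair, so none of $K/g$, $K/x$, and $K/y$ has an $N$-minor. Deleting $z$ puts $x$ in a series pair, so $K\ba z$ has none either. Thus $\{x,y,z\}$ is fixed.

As $N$ has no $4$-fan, no $N$-minor of $K$ contains all of $g,x,y,z$. Hence $K\ba g$ has an $N$-minor. A triad of $K$ containing $g$ would put $x$ or $y$ in a series pair of $K\ba g$, although both are fixed. So there is no such triad, and Lemma~\ref{guts} applies.
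\end{proof}

\begin{lemma}
\label{restr}
There is a set $W$ that contains $\{c_0,c_1,c_2\}$ and avoids $\{b_0,a_1,b_1,a_2,b_2\}$ such that $M\ba W$ is \ifc\ with an $N$-minor, and each element of $W$ is in a triangle with two elements outside $W$.
\end{lemma}

\begin{proof}
Start with $K=M\ba c_0$. While $K$ has a $4$-fan $(g,x,y,z)$ for which $K/z$ has no $N$-minor, replace $K$ by $K\ba g$. By Lemma~\ref{fixed}, $K$ remains \sfc\ with an $N$-minor, so fixed triads remain fixed triads. By Lemma~\ref{quick}, we may use $(c_1,a_1,b_1,b_0)$ first. Then $b_1$ is fixed, and we may use $(c_2,a_2,b_2,b_1)$ second.

Let the process end with $K=M\ba W$. Each element of $W$ is in a triangle of $M$ whose other two elements lie in a fixed triad of $K$. For $c_0$, this triangle is $Q$; for any other element, it is the triangle of the fan used to delete that element.

Suppose $K$ has a $4$-fan. Its triad is not a triad of $M$, so it extends to a cocircuit of $M$ by adding a non-empty subset of $W$. By orthogonality, this triad contains an element $e$ of some fixed triad $T^*$. Either $e$ is the coguts of the fan, or the triangle of the fan forms a $4$-fan with $T^*$. In both cases, $K$ has a $4$-fan with a fixed coguts, so the process had not ended. We conclude that $K$ is \ifc.
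\end{proof}

We fix such a set $W$. Its elements are {\it white} and all other elements of $M$ are {\it black}. A cocircuit of $M$ is {\it thin} if it has exactly three black elements.

\begin{lemma}
\label{colors}
Let $S$ be a subset of $W$.
\begin{itemize}
\item[(i)] Every cocircuit of $M$ has at least three black elements, and distinct thin cocircuits share at most one black element.
\item[(ii)] The triads of $M\ba S$ are the sets $C-W$, where $C$ is a thin cocircuit with $C\cap W\subseteq S$. The guts of every $4$-fan of $M\ba S$ is white.
\item[(iii)] If $M\ba S$ has no $4$-fan, then it is \ifc\ with an $N$-minor.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K=M\ba W$. As $K$ spans $M$, every cocircuit of $M$ contains a cocircuit of $K$, and so has at least three black elements. Applying this to a cocircuit in the symmetric difference of two thin cocircuits completes the proof of (i). Part (ii) follows from (i) and the fact that $K$ has no $4$-fan.

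For (iii), note that $M\ba S$ is simple and has $K$ as a spanning restriction. Hence it is \thc\ with an $N$-minor. Suppose it has a $3$-separation $(X,Y)$ with $|X|,|Y|\ge4$. Each side has rank at least three, so neither is spanning. Thus each of $X-W$ and $Y-W$ contains a cocircuit of $K$, and these two sets form a $3$-separation of $K$. We may therefore assume that $X-W$ is a triad $T^*$ of $K$. Then $r(Y)=r(M)-1$ and $r(X)=3$. The cocircuit $C^*$ of $M\ba S$ complementary to $\cl(Y)$ satisfies $T^*\subseteq C^*\subseteq X$.

Choose $w$ in $X-T^*$, taking $w\in C^*$ if possible. The set $T^*\cup w$ contains a circuit. If $C^*=T^*$, then orthogonality makes this circuit a triangle, so $M\ba S$ has a $4$-fan. Otherwise, the circuit is $T^*\cup w$. Take a triangle $\{w,p,q\}$ with $p$ and $q$ black. By orthogonality with $C^*$, we may assume that $p\in T^*$ and $q\notin T^*$. The symmetric difference $(T^*-p)\cup q$ of these two circuits is a triangle of $K$ meeting $T^*$; a contradiction.
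\end{proof}

We shall often use this lemma without comment. By (ii), a triad stays a triad when further white elements are deleted. The {\it cocircuit} of a $4$-fan of $M\ba S$ is the unique thin cocircuit containing its triad. It meets $S$, because $M$ has no $4$-fan.

\section{Working back along a string}
\label{stringsec}

In this section and the next, the symbols $T_i$ and $D_i$ are not tied to the initial quasi rotor. A {\it colored string} is a sequence $T_1,\dots,T_n$ of pairwise disjoint triangles, with $n\ge1$, such that
\begin{itemize}
\item every $a_i$ and $b_i$ is black, and every $c_i$ is white;
\item $D_1,\dots,D_{n-1}$ are cocircuits; and
\item some thin cocircuit contains $\{a_1,b_1\}$.
\end{itemize}
The last cocircuit is unique. We call it the {\it initial cocircuit} and denote it by $D_0$. It avoids $c_1$, but it may have more than one white element. Observe that the labels $a_n$ and $b_n$ can be interchanged.

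A {\it successor} of $T_n$ is a triangle $T$ disjoint from $T_n$ such that $c_n$ is in a $4$-cocircuit contained in $T_n\cup T$. By Lemma~\ref{colors}, the other three elements of this cocircuit are black, and the element of $T$ outside it is white. After possibly interchanging $a_n$ and $b_n$, we can therefore label $T$ and the cocircuit as $T_{n+1}$ and $D_n$. The string is {\it terminal} if $T_n$ has no successor.

For the rest of this section, let $T_1,\dots,T_n$ be a terminal colored string, and put
\[
M_i=M\ba c_i,c_{i+1},\dots,c_n\qquad(1\le i\le n).
\]
Let $m$ be the least non-negative integer such that $M_i$ has a $4$-fan whenever $m<i\le n$. For each such $i$, choose any $4$-fan $F_i$ of $M_i$, and let $\Delta_i$ and $C_i$ be its triangle and its cocircuit. We shall see in Lemma~\ref{mzero} that $m=0$.

\begin{lemma}
\label{back}
Suppose $m<i\le n$.
\begin{itemize}
\item[(i)] Every $4$-fan of $M_i$ has $c_i$ in its cocircuit, and can be written as $(g,x,y,z)$ with $g\in D_{i-1}$ and $x\in T_i$. If $i<n$, then $z\in\Delta_{i+1}$.
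\item[(ii)] If $i\ge2$, then every $4$-fan of $M_i$ has guts $c_{i-1}$. Hence no triangle of $M_{i-1}$ meets a triad of $M_i$, and $\Delta_i\cap T_{i-1}=\{c_{i-1}\}$.
\end{itemize}
\end{lemma}

\begin{proof}
When $i\ge2$, the only white element of $D_{i-1}$ is $c_{i-1}$, so (ii) follows from (i). We prove (i) by downward induction on $i$. Let $(g,x,y,z)$ be a $4$-fan of $M_i$ with cocircuit $C$. We show first that $c_i\in C$ and $z\notin T_i$.

If $i=n$, then $C=\{x,y,z,c_n\}$, and $z\notin T_n$ since otherwise $\{g,x,y\}$ is a successor of $T_n$. Suppose $i<n$. The fan does not have guts $c_i$, so it is not a fan of $M_{i+1}$. Hence $c_i\in C$. By orthogonality, $C$ contains a black element of $\Delta_{i+1}$. By (ii) for $i+1$, this element is in neither $T_i$ nor a triangle of $M_i$. Thus it is $z$, as required.

By orthogonality with $T_i$, we may now assume that $x\in\{a_i,b_i\}$, so $x\in D_{i-1}$. The thin cocircuits $C$ and $D_{i-1}$ differ, since only the first contains $c_i$. Hence $y\notin D_{i-1}$, by Lemma~\ref{colors}(i). Orthogonality with $\{g,x,y\}$ gives $g\in D_{i-1}$.
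\end{proof}

Write $F_i=(g_i,x_i,y_i,z_i)$ as in Lemma~\ref{back}. As $g_i\ne c_i$, we have $\Delta_i\cap T_i=\{x_i\}$. Provided $m<n$, we label $T_n$ so that $x_n=a_n$, and put $d_n=z_n$. Whenever $x_i=a_i$, we put $d_{i-1}=y_i$. We distinguish three types of fan:
\[
\begin{array}{c|l|l|l}
\text{type}&\Delta_i&C_i&\text{condition}\\ \hline
\tL&\{g_i,a_i,d_{i-1}\}&\{d_{i-1},a_i,c_i,d_i\}&\\ \hline
\tR&\{g_i,b_i,a_{i+1}\}&D_i&i<n-1\\
   &\{g_i,b_i,b_n\}&D_i&i=n-1\\ \hline
\tX&\{g_i,a_i,d_{i-1}\}&\{d_{i-1},a_i,c_i,a_n,c_n\}&i=n-1\\
   &\{g_i,a_i,d_{i-1}\}&\{d_{i-1},a_i,c_i,b_n,c_n\}&i=n-2
\end{array}
\]

\begin{lemma}
\label{types}
The elements $d_j$ that have been defined are distinct and lie outside $T_1\cup\dots\cup T_n$. Each $F_i$ has one of the three types, and the types of $F_n,F_{n-1},\dots,F_{m+1}$, in that order, form an initial segment of one of the words
\[
\tL\tL\tL\tL\cdots,\qquad \tL\tX\tL\tL\cdots,\qquad \tL\tR\tX\tL\tL\cdots,\qquad \tL\tR\tR\tR\cdots.
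\]
\end{lemma}

\begin{proof}
Suppose $x_i=a_i$. Then $y_i\notin T_i$. For $j>i$, we have $y_i\notin T_j$, since otherwise $\Delta_i$ meets $D_{j-1}$ in a single element. For $j<i$, the triangle $T_j$ avoids the triad of $F_i$, since otherwise these two sets form a $4$-fan contradicting Lemma~\ref{back}(i). As $z_n\notin T_n$, all of the $d_j$ lie outside the string. Clearly $d_{n-1}\ne d_n$. If $i<n$, then $d_{i-1}$ is in a triangle of $M_i$, while each $d_j$ with $j\ge i$ is in a triad of $M_{i+1}$. Thus the $d_j$ are distinct, by Lemma~\ref{back}(ii).

The fan $F_n$ has type $\tL$. Now suppose $m<i<n$.

\begin{sublemma}
\label{caseb}
If $x_i=b_i$, then $F_i$ has type $\tR$, and either $i=n-1$ or $x_{i+1}=b_{i+1}$.
\end{sublemma}

Orthogonality between $\Delta_i$ and $D_i$ gives $y_i\in\{a_{i+1},b_{i+1}\}$. Hence $C_i=D_i$, by Lemma~\ref{colors}(i), and $\{y_i,z_i\}=\{a_{i+1},b_{i+1}\}$. As $z_i\in\Delta_{i+1}$, we have $z_i=x_{i+1}$. If $i=n-1$, then $y_i=b_n$. Otherwise, $b_{i+1}$ is in the triad $D_{i+1}-c_{i+1}$ of $M_{i+1}$, so it is not in $\Delta_i$. Then $y_i=a_{i+1}$ and $x_{i+1}=b_{i+1}$. Thus \ref{caseb} holds.

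\begin{sublemma}
\label{casea}
If $x_i=a_i$, then either $F_i$ has type $\tL$ and $F_{i+1}$ does not have type $\tR$; or $F_i$ has type $\tX$ and, when $i=n-2$, the fan $F_{n-1}$ has type $\tR$.
\end{sublemma}

By orthogonality, for $j>i$, the cocircuit $C_i$ contains $c_j$ exactly when $z_i\in T_j$. Recall that $z_i$ is a black element of $\Delta_{i+1}$. If it is outside the string, then $x_{i+1}=a_{i+1}$, by \ref{caseb}, so $z_i=d_i$ and the first alternative holds.

Otherwise, $z_i\in T_j$ for some $j>i$, and $C_i=\{d_{i-1},a_i,c_i,z_i,c_j\}$. Suppose $j<n$. Then $\Delta_{j+1}$ contains $c_j$, so it contains one of $x_i$, $y_i$, and $z_i$. But Lemma~\ref{back}(ii) excludes $x_i$ and $y_i$, which are in a triangle of $M_i$, and excludes $z_i$, which is in $T_j$. Hence $j=n$, so $z_i\in\Delta_{i+1}\cap T_n$. This forces either $i=n-1$ and $z_i=a_n$; or $i=n-2$ and $z_i=b_n$, with $F_{n-1}$ of type $\tR$. Thus \ref{casea} holds.

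Reading from $F_n$, we have shown that $\tR$ occurs only in the second position or directly after $\tR$; that $\tL$ never directly follows $\tR$; and that $\tX$ occurs only in the second position, or in the third position after $\tR$. This leaves just the four words listed.
\end{proof}

\begin{lemma}
\label{mzero}
Each of $M_1,\dots,M_n$ has a $4$-fan; that is, $m=0$.
\end{lemma}

\begin{proof}
Suppose $m\ge1$. Then $M_m$ has no $4$-fan, so it is \ifc\ with an $N$-minor. As outcome (i) does not occur, $n-m\ge3$. Moreover, $g_i=c_{i-1}$ for all $i>m$. We consider the words in Lemma~\ref{types}.

The first two words make $T_m,\dots,T_n$ and $d_m,\dots,d_n$ a ladder structure. The fourth makes $\{b_m,c_m\}\cup T_{m+1}\cup\dots\cup T_n$ an open rotor chain once $a_n$ and $b_n$ are interchanged. In these cases, trimming yields $M_m$.

For the third word, $\{b_{n-2},c_{n-2},d_{n-1},d_n\}\cup T_{n-1}\cup T_n$ is an augmented $4$-wheel, with all subscripts increased by $n-2$. Let $k=n-m-3$ and, for $0\le j\le k$, put
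\[
(u_j,t_j,v_j,w_j)=(a_{n-2-j},\,d_{n-3-j},\,c_{n-3-j},\,b_{n-3-j}).
\]
Then $\{u_j,t_j,v_j\}=\Delta_{n-2-j}$ and, when $j<k$, we have $\{t_j,v_j,u_{j+1},t_{j+1}\}=C_{n-3-j}$. The required $5$-cocircuit is $C_{n-2}$, while $P_j=T_{n-2-j}$ and $P_j^*=D_{n-3-j}$. So we have an enhanced quartic ladder satisfying (E1), and the enhanced-ladder move yields $M_m$.

In every case, outcome (ii) or (iii) occurs; a contradiction.
\end{proof}

\section{Rings of bowties}
\label{ringsec}

Next we show that a colored string cannot run into itself.

\begin{lemma}
\label{extend}
If $T_1,\dots,T_n$ is a colored string, then every successor of $T_n$ avoids $T_1\cup\dots\cup T_n$. Hence every colored string extends to a terminal one.
\end{lemma}

\begin{proof}
First we prove the following for an arbitrary colored string.

\begin{sublemma}
\label{close}
If a successor $T_{n+1}$ of $T_n$ meets the string, then $D_n=D_0$ and $n\ge3$.
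\end{sublemma}

Let $T_{n+1}$ meet $T_j$, where $j<n$. If $c_j\in T_{n+1}$, then, by orthogonality with $D_j$, the triangle $T_{n+1}$ also contains a black element of the string. We may therefore choose $j$ so that $T_j$ meets $\{a_{n+1},b_{n+1}\}$. As $T_j$ avoids $T_n$, orthogonality with $D_n$ gives $\{a_j,b_j\}=\{a_{n+1},b_{n+1}\}$. By Lemma~\ref{colors}(i), $D_n=D_{j-1}$. Since $c_n\in D_n$, it follows that $j=1$. If $n=2$, then the distinct thin cocircuits $D_1$ and $D_2$ share $b_1$ and $b_2$; a contradiction. Thus \ref{close} holds.

Assume that some successor of $T_n$ meets the string. By \ref{close}, $T_1,\dots,T_n$ form a ring of bowties. Let $M'=M\ba c_1,\dots,c_n$ and, in this paragraph, read subscripts modulo $n$. A triangle of $M'$ containing $a_i$ or $b_i$ cannot contain both, so, by orthogonality, it contains $b_{i-1}$. For the same reason, it contains $b_{i-2}$. It is then a black triangle meeting a triad of $M'$, contrary to Lemma~\ref{colors}(ii). Hence every triangle of $M'$ avoids the ring.

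As outcome (ii) does not occur, $M'$ has a $4$-fan $(g,x,y,z)$. By orthogonality, its cocircuit is $\{x,y,z,c_j\}$, where $z\in T_j$. By rotating the labels on the ring, we may assume that $j=n$. Then $\{g,x,y\}$ is a successor of $T_n$ outside the ring. Append it to the string, and continue to append successors for as long as possible. The only white element of $D_0$ is $c_n$, so, by \ref{close}, no new triangle meets an earlier one. We obtain a terminal colored string $T_1,\dots,T_\ell$ with $\ell>n$.

By Lemmas~\ref{mzero} and~\ref{back}(i), the triangle of every $4$-fan of $M\ba c_n,\dots,c_\ell$ meets $T_n$. But $T_1$ and the triad $D_0-c_n$ form a $4$-fan of this matroid; a contradiction.
\end{proof}

\section{Proof of the main theorem}
\label{proofsec}
\stepcounter{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
We return to the quasi rotor of Lemma~\ref{rotor}. By Lemma~\ref{restr}, $T_1,T_2$ is a colored string with initial cocircuit $D_0=\{b_0,c_0,a_1,b_1\}$. Extend it to a terminal colored string $T_1,\dots,T_n$, and use the notation of Section~\ref{stringsec}. This may interchange $a_2$ and $b_2$, so $Q$ is now $\{c_0,b_1,a_2\}$ or $\{c_0,b_1,b_2\}$.

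The string avoids $\{b_0,c_0\}$. Indeed, if some $T_j$ with $j\ge2$ met this set, then, by orthogonality with $D_0$, it would contain it. Then $c_j=c_0$, and $T_1$ would be a successor of $T_j$, contrary to Lemma~\ref{extend}.

We choose $F_1$ to be the $4$-fan of $M_1$ formed by $Q$ and $D_1-c_1$. It has type $\tR$. By Lemmas~\ref{types} and~\ref{mzero}, so do all of $F_1,\dots,F_{n-1}$. Thus $\{b_0,c_0\}\cup T_1\cup\dots\cup T_n$ is an open rotor chain, with the roles of $a_n$ and $b_n$ interchanged. As outcome (ii) does not occur, the matroid $M_0=M\ba c_0,\dots,c_n$ has a $4$-fan $(v_0,u_0,t_0,z)$. Let $D$ be its cocircuit, and let
\[
A=\{b_0,c_0,d_{n-1},d_n\}\cup T_1\cup\dots\cup T_n.
\]

\begin{sublemma}
\label{free}
No triangle of $M_0$ meets $A$.
\end{sublemma}

By Lemma~\ref{back}(i), every $4$-fan of $M_1$ has guts $c_0$, so no triangle of $M_0$ meets a triad of $M_1$. This accounts for every black element of $A$ except $b_0$ and $a_1$. Lemma~\ref{rotor} accounts for $b_0$, and then the triad $\{b_0,a_1,b_1\}$ of $M_0$ accounts for $a_1$. Thus \ref{free} holds.

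\begin{sublemma}
\label{ntwo}
$n=2$ and $D=\{c_0,b_2,c_2,u_0,t_0\}$.
\end{sublemma}

As $v_0\ne c_0$, the fan $(v_0,u_0,t_0,z)$ is not a fan of $M_1$, so $c_0\in D$. By orthogonality and \ref{free}, we have $z\in Q$. Hence $z\in T_j$ for some $j$ in $\{1,2\}$, and $D=\{u_0,t_0,z,c_0,c_j\}$. If $j<n$, then the triangle $\Delta_{j+1}$, which lies in $A$, meets $D$ only in $c_j$. Therefore $j=n=2$. Then $Q=\Delta_1=\{c_0,b_1,b_2\}$, so $z=b_2$ and \ref{ntwo} holds.

Let $H=\{c_0,d_1\}\cup T_1\cup T_2$. The four triangles $Q$, $T_2$, $\{c_1,d_1,a_2\}$, and $T_1$ are those of a $4$-wheel with edge set $H$ and spokes $b_1,b_2,a_2,c_1$.

\begin{sublemma}
\label{wheel}
The set $A$ is an augmented $4$-wheel, and every cocircuit meeting $H$ has at least three elements in $H$.
\end{sublemma}

By orthogonality, such a cocircuit meets $H$ in a non-empty edge cut of the wheel, which gives the second assertion. For the first, it remains only to check that $b_0\notin\{d_1,d_2\}$. Lemma~\ref{rotor} gives $b_0\ne d_1$. If $b_0=d_2$, then $H$ contains both $D_1$ and the six-element set $D_0\bigtriangleup C_2$, so $\lambda(H)\le4+6-8=2$; a contradiction. Thus \ref{wheel} holds.

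The triangle $U_0=\{u_0,t_0,v_0\}$ is a colored string with initial cocircuit $D$. Extend it to a terminal colored string $U_0,\dots,U_k$. We apply Section~\ref{stringsec} to this second string, writing $u_i,t_i,v_i,w_i$ for the elements called $a_{i+1},b_{i+1},c_{i+1},d_{i+1}$ there, and interchanging $u_0$ and $t_0$ if necessary.

\begin{sublemma}
\label{apart}
Each $U_j$ avoids $A$.
\end{sublemma}

For $j=0$, this follows from \ref{free}. Suppose $j\ge1$ and $U_{j-1}$ avoids $A$. The cocircuit $\{t_{j-1},v_{j-1},u_j,t_j\}$ has at most two elements in $H$, so it has none. Thus $u_j$ and $t_j$ avoid $H\cup U_0$, which contains $D_1\cup D$. By orthogonality, $v_j\notin D_1\cup D$, so $v_j\notin\{c_0,c_1,c_2\}$. Hence $U_j$ is a triangle of $M_0$, and \ref{apart} follows from \ref{free} by induction.

Let $M'=M\ba v_0,\dots,v_k$. By Lemmas~\ref{mzero} and~\ref{back}(i),

\begin{sublemma}
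\label{lastguts}
$M'$ has a $4$-fan, and the guts of each of its $4$-fans is $c_0$ or $c_2$.
\end{sublemma}

The permutation $(c_0\;c_2)(b_1\;a_2)(a_1\;d_1)(b_0\;d_2)$ permutes the listed triangles and cocircuits of the augmented $4$-wheel. It also preserves the colors and the sets $A$, $H$, and $D$. The rest of the proof uses no other information about the first string, beyond \ref{free} and \ref{wheel}. We may therefore assume that the chosen $4$-fan $F$ of $M'$ has guts $c_0$.

\begin{sublemma}
\label{enh}
The set $A$, the triangles $U_0,\dots,U_k$, and the elements $w_i$ form an enhanced quartic ladder.
\end{sublemma}

Let the triangle of $F$ be $\{c_0,x,y\}$, where $x\in U_0$. By orthogonality, $y\in D_0$. By \ref{apart}, the cocircuit of $F$ has at most two elements in $H$, so it has none. Hence $y=b_0$. As $b_0$ is outside the second string, $F$ does not have type $\tR$. Thus $x=u_0$ and $w_{-1}=b_0$. Moreover, the word of types for the second string does not end in $\tR$. The first three words of Lemma~\ref{types} now give exactly the triangles and cocircuits of (E1), (E2), and (E3), respectively.

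By the same lemma, the elements $w_i$, including $w_{-1}=b_0$, are distinct and avoid $U_0\cup\dots\cup U_k$. Each $w_i$ with $0\le i<k$ is in the triangle $\{v_i,w_i,u_{i+1}\}$ of $M_0$, so it is not in $A$. Finally, by \ref{wheel}, the cocircuit $\{w_{k-1},u_k,v_k,w_k\}$ avoids $H$. Hence $w_k\notin A$ unless $w_k=d_2$. Thus \ref{enh} holds.

As outcome (iii) does not occur, $M''=M'\ba c_0,c_1,c_2$ has a $4$-fan. Let $C$ be its cocircuit, and let $B=(A-W)\cup u_0$. By \ref{free} and the triad $\{b_2,u_0,t_0\}$, no triangle of $M''$ meets $B$. Hence $|C\cap B|\le1$. Consider the triangles
\[
\{c_0,b_0,u_0\},\qquad\{c_0,b_1,b_2\},\qquad\{c_1,a_1,b_1\},\qquad\{c_1,d_1,a_2\}.
\]
By orthogonality, the first two show that $c_0\notin C$, and the last two that $c_1\notin C$. The second and fourth then show that $b_2,a_2\notin C$, and $T_2$ shows that $c_2\notin C$. Thus the fan is a $4$-fan of $M'$ whose guts is neither $c_0$ nor $c_2$. This contradicts \ref{lastguts}, and the theorem is proved.
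\end{proof}

\end{document}
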